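\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{defi}[thm]{Definition}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
  \newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\newcommand{\ip}{\langle\,,\rangle}

\begin{document}

\title{Jointly orthogonal polynomials from the spectral theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felder and Willwacher proved that weights on several disjoint intervals determine a unique jointly orthogonal system of polynomials in each degree. We give a short proof of their theorem, based on a dimension count and the spectral theorem for commuting symmetric matrices.
\end{abstract}
\maketitle

\section{Introduction}

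A positive weight on an interval determines one orthogonal polynomial of each degree, up to scale, and elementary linear algebra is enough to prove this. Felder and Willwacher \cite{FW} found an analogous statement for several weights on disjoint intervals. In this paper we show that elementary linear algebra is enough for their statement too.

Let $k\geq 2$, and let $I_1,\dots,I_k\subset\R$ be disjoint intervals, bounded or not, numbered from left to right. On each $I_j$ take a measure $d\mu_j=w_j(x)\,dx$, where $w_j$ is positive almost everywhere and all polynomials are integrable. This gives $k$ inner products on $\R[x]$,
\begin{equation}\label{equ:innerprod}
 \skp{p}{q}_j=\int_{I_j}p(x)q(x)\,d\mu_j(x).
\end{equation}
As in \cite{FW}, $V_n$ stands for the real polynomials of degree at most $n$, and $V_n^r$ for the symmetric polynomials in $r$ variables of degree at most $n$ in each variable. Thus $\dim V_n^r=\binom{n+r}{r}$, with the convention $V_n^0=\R$. For $p\in V_n$ the product $p^{(r)}=p(x_1)\cdots p(x_r)\in V_n^r$ is called a \emph{rank one tensor}. Write
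\[
 \Delta(x_1,\dots,x_r)=\prod_{a<b}(x_b-x_a).
\]
Leaving out one interval at a time, we obtain $k$ bilinear forms on $V_n^{k-1}$,
\begin{equation}\label{equ:forms}
 \skp{f}{g}_{(j)}=\int f(x)g(x)\Delta(x)\prod_{l\neq j}d\mu_l(x_l).
\end{equation}
Here $x=(x_l)_{l\neq j}$ is listed by increasing index and $x_l$ runs over $I_l$. Since $\Delta>0$ on the domain of integration, these forms are inner products.

\begin{defi}[\cite{FW}]\label{def:joint}
A family $\{E_\alpha\}_\alpha$ of polynomials of degree $n$ is a jointly orthogonal system of degree $n$ if the tensors $E_\alpha^{(k-1)}$ form a basis of $V_n^{k-1}$ which is orthogonal for all of $\ip_{(1)},\dots,\ip_{(k)}$.
\end{defi}

The result we reprove is \cite[Theorem 1.2]{FW}.

\begin{thm}\label{thm:main}
For every $n\geq 0$ the inner products \eqref{equ:innerprod} have a jointly orthogonal system of degree $n$. Any two such systems agree after reordering and rescaling their members.
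\end{thm}

The same argument quickly yields the companion statement \cite[Proposition 1.3]{FW}. Equip $V_n^k$ with the inner product $\skp{f}{g}=\int fg\Delta\,d\mu_1(x_1)\cdots d\mu_k(x_k)$, and put $V_{-1}^k=0$.

\begin{prop}\label{prop:gs}
The jointly orthogonal systems of degree $n$ are exactly the families $\{E_\alpha\}_\alpha$ for which the $E_\alpha^{(k)}$ form an orthogonal basis of $(V_{n-1}^k)^\perp\subset V_n^k$.
\end{prop}

The proof of Theorem \ref{thm:main} in \cite{FW} has three stages. Joint orthogonality is first shown to be equivalent to a rectangular multiparameter eigenvalue problem. The complex solutions of that problem are then counted with multiplicity by a lemma of Shapiro \cite{Shapiro}, which rests on B\'ezout's theorem and the degree of a determinantal variety. Finally, multiple solutions are excluded by perturbation and compactness, with the help of an example having simple spectrum. Here we diagonalize the forms \eqref{equ:forms} directly, over $\R$, and observe afterwards that the eigenvectors have rank one. No algebraic geometry and no limiting argument is needed.

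Several of the ideas have earlier sources. The eigenvalue problem \eqref{equ:eig} below, and the use of its lack of solutions of degree less than $n$, come from \cite{FW}. Passing from a multiparameter problem to commuting operators on a tensor product, by a form of Cramer's rule, is Atkinson's method for square problems \cite{Atkinson68, Atkinson72}. For rectangular problems, the restriction of these operators to symmetric tensors is due to Alsubaie \cite{Alsubaie}, see also \cite{GAJ}. Hochstenbach, Ko\v{s}ir and Plestenjak \cite[Section 3.1]{HKP} prove that the restricted operators commute for generic coefficient matrices, by reduction to Atkinson's theory. What we add is a direct dimension count on symmetric tensors, which gives commutativity for every choice of weights, and the resulting proof of Theorem \ref{thm:main}. None of the results just cited is used in the proofs.

\begin{rem}
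The Lam\'e, Ince and Heine-Stieltjes polynomials provide jointly orthogonal systems for particular weights, see \cite[Sections 2 and 3]{FW}. Their differential equations play no role below.
\end{rem}

\subsection*{Structure of the paper}
Section \ref{sec:examples} contains two examples, which serve only as orientation.

The proof of Theorem \ref{thm:main} occupies sections \ref{sec:commuting} and \ref{sec:eigen}. In the first we turn the forms \eqref{equ:forms} into commuting operators, and in the second we determine their joint eigenspaces.

In section \ref{sec:symmetric} we deduce Proposition \ref{prop:gs}.

\section{Examples: Two and three inner products}\label{sec:examples}

\subsection{Two inner products}
For $k=2$ we seek a basis of $V_n$ orthogonal for both $\ip_1$ and $\ip_2$. The spectral theorem provides one. Its members $p$ satisfy $\skp{p}{q}_1=\lambda\skp{p}{q}_2$ for all $q\in V_n$, with an eigenvalue $\lambda>0$. If an eigenvector $p\neq 0$ had degree less than $n$, we could take $q=(c-x)p$ with $c$ separating the two intervals, and the two sides would have opposite signs. So all eigenvectors have degree $n$, the eigenspaces are lines, and the basis is unique.

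For $k>2$ two further points have to be settled: more than two forms must be diagonalized at once, and the basis obtained must consist of rank one tensors.

\subsection{Three inner products}
The Vandermonde formula shows that $\skp{p^{(k-1)}}{q^{(k-1)}}_{(j)}$ is the minor obtained from the $k\times k$ matrix
\begin{equation}\label{equ:M}
 M(p,q)=\bigl(\skp{p}{x^{a-1}q}_l\bigr)_{a,l=1}^k
\end{equation}
by deleting the last row and the $j$-th column. Take the weight $1$ on $(-3,-1)$, $(-1,1)$ and $(1,3)$. The polynomial $x(x-\sqrt5)(x+\sqrt5)$ has integral zero over each of these intervals. Hence, if $p,q$ are two different linear factors of it, the first two rows of $M(p,q)$ are linearly dependent. As $\dim V_1^2=3$, the three factors form a jointly orthogonal system of degree $1$.

\section{Commuting operators}\label{sec:commuting}

\subsection{Definitions}
Fix $n\geq0$, and put $H=V_n^{k-1}$ and $N=\dim H=\binom{n+k-1}{k-1}$. We regard $H$ as a Euclidean space with inner product $\ip_{(1)}$, and define self-adjoint operators $\Gamma_1=\mathrm{id},\Gamma_2,\dots,\Gamma_k$ on $H$ by
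\begin{equation}\label{equ:Gamma}
 \skp{\Gamma_jf}{g}_{(1)}=\skp{f}{g}_{(j)}.
\end{equation}

We write elements of $H$ as $f(t,y)$, where $t$ is the first variable and $y$ collects the other $k-2$ (there are none if $k=2$). Let $\mS$ be the vector space of all $k$-tuples $(f_1,\dots,f_k)$ of elements of $H$ such that
\begin{equation}\label{equ:system}
 \sum_{m=1}^k(-1)^{m-1}\int_{I_m} f_m(t,y)\,q(t)\,d\mu_m(t)=0
 \quad\text{for all } q\in V_{n+k-2},\ y\in\R^{k-2}.
\end{equation}

\subsection{Properties}

\begin{lemma}\label{lem:count}
$\dim\mS\geq N$.
\end{lemma}
\begin{proof}
It is enough to impose \eqref{equ:system} for $q=1,t,\dots,t^{n+k-2}$. For each $q$ the left hand side, as a function of $y$, lies in $V_n^{k-2}$. So we have
\[
 (n+k-1)\binom{n+k-2}{k-2}=(k-1)N
\]
homogeneous linear equations in $kN$ unknowns.
\end{proof}

\begin{lemma}\label{lem:swap}
If $(f_1,\dots,f_k)\in\mS$, then $\Gamma_jf_i=\Gamma_if_j$ for all $i,j$.
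\end{lemma}
\begin{proof}
Let $i<j$ and $g\in H$, and label the $k-2$ variables $y$ as $(y_l)_{l\neq i,j}$, by increasing index. For fixed $y$ the polynomial $q(t)=g(t,y)\Delta(t,y)$ has degree at most $n+k-2$. Insert it in \eqref{equ:system} and integrate each $y_l$ against $\mu_l$. This gives
\[
 \sum_{m=1}^k(-1)^{m-1}J_m=0,\qquad
 J_m=\int (f_m\,g\,\Delta)(t,y)\,d\mu_m(t)\prod_{l\neq i,j}d\mu_l(y_l).
\]
The integrand $f_m\,g\,\Delta$ is an antisymmetric polynomial. If $m\neq i,j$, then $t$ and $y_m$ are integrated against the same measure, so $J_m=0$. If $m=i$, moving $t$ past the $i-1$ variables $y_l$ with $l<i$ puts the variables in the order used in \eqref{equ:forms}. If $m=j$, we move $t$ past the $j-2$ variables $y_l$ with $l<j$. Therefore
\[
 J_i=(-1)^{i-1}\skp{f_i}{g}_{(j)},\qquad J_j=(-1)^{j-2}\skp{f_j}{g}_{(i)}.
\]
We conclude that $\skp{f_i}{g}_{(j)}=\skp{f_j}{g}_{(i)}$ for all $g\in H$, which by \eqref{equ:Gamma} is the claim.
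\end{proof}

\begin{prop}\label{prop:commute}
For every $f\in H$ the tuple $(\Gamma_1f,\dots,\Gamma_kf)$ lies in $\mS$. The operators $\Gamma_1,\dots,\Gamma_k$ commute.
\end{prop}
\begin{proof}
Lemma \ref{lem:swap} with $i=1$ gives $f_j=\Gamma_jf_1$. So $\mS$ is contained in the $N$-dimensional space $\{(\Gamma_1f,\dots,\Gamma_kf): f\in H\}$, and by Lemma \ref{lem:count} it is all of this space. Lemma \ref{lem:swap} now reads $\Gamma_j\Gamma_if=\Gamma_i\Gamma_jf$ for all $f\in H$.
\end{proof}

\section{Joint eigenvectors and joint orthogonality}\label{sec:eigen}

\subsection{The joint eigenspaces}
For $\lambda=(\lambda_1,\dots,\lambda_k)\in\R^k$ let $U_\lambda$ be the space of all $p\in V_n$ with
\begin{equation}\label{equ:eig}
 \sum_{j=1}^k(-1)^{j-1}\lambda_j\skp{p}{q}_j=0\quad\text{for all } q\in V_{n+k-2}.
\end{equation}
We apply to it the classical sign change argument for orthogonal polynomials.

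\begin{lemma}\label{lem:degree}
If all $\lambda_j$ are positive, then every non-zero $p\in U_\lambda$ has degree $n$. Consequently $\dim U_\lambda\leq1$.
\end{lemma}
\begin{proof}
Choose $c_j$ with $\sup I_j\leq c_j\leq\inf I_{j+1}$, and let $u(x)=\prod_{j=1}^{k-1}(c_j-x)$. Then $(-1)^{j-1}u=|u|$ on $I_j$. If $p\in U_\lambda$ has degree less than $n$, we may take $q=pu$ in \eqref{equ:eig} and get
\[
 \sum_{j=1}^k\lambda_j\int_{I_j}p^2|u|\,d\mu_j=0,
\]
so $p=0$. Thus the coefficient of $x^n$ is an injective linear form on $U_\lambda$.
\end{proof}

\begin{lemma}\label{lem:rankone}
If the joint eigenspace $H_\lambda=\{f\in H:\Gamma_jf=\lambda_jf\text{ for all }j\}$ is non-zero, then it is spanned by $E^{(k-1)}$ for a polynomial $E\in U_\lambda$ of degree $n$.
\end{lemma}
\begin{proof}
Let $0\neq f\in H_\lambda$. Then $\lambda_j=\skp{f}{f}_{(j)}/\skp{f}{f}_{(1)}>0$. By Proposition \ref{prop:commute} the tuple $(\lambda_1f,\dots,\lambda_kf)$ satisfies \eqref{equ:system}, which says that $f(\cdot,y)\in U_\lambda$ for every $y$. In particular $U_\lambda\neq0$, so by Lemma \ref{lem:degree} it is spanned by a polynomial $E$ of degree $n$, which we may choose independently of $f$. Scale $E$ so that $E(a)=1$ at some point $a\in\R$. Then
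\[
 f(t,y)=E(t)f(a,y).
\]
Since $f$ is symmetric, we can apply this identity to each variable in turn, and obtain $f=f(a,\dots,a)\,E^{(k-1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The operators $\Gamma_j$ are self-adjoint and commute. By the spectral theorem $H$ is the direct sum of their joint eigenspaces, and the sum is orthogonal for $\ip_{(1)}$. By Lemma \ref{lem:rankone} we thus get an $\ip_{(1)}$-orthogonal basis $\{E_\alpha^{(k-1)}\}_\alpha$ of $H$ consisting of joint eigenvectors, with all $E_\alpha$ of degree $n$. By \eqref{equ:Gamma} this basis is orthogonal for every $\ip_{(j)}$. This proves existence.

Let $\{F_\beta\}_\beta$ be another jointly orthogonal system of degree $n$. By \eqref{equ:Gamma} the vector $\Gamma_jF_\beta^{(k-1)}$ is $\ip_{(1)}$-orthogonal to $F_\gamma^{(k-1)}$ for all $\gamma\neq\beta$, so it is a multiple of $F_\beta^{(k-1)}$. Hence $\{F_\beta^{(k-1)}\}_\beta$ is also a basis of joint eigenvectors. The joint eigenspaces are lines, so after reordering $F_\alpha^{(k-1)}$ is a multiple of $E_\alpha^{(k-1)}$ for each $\alpha$. Setting all variables but one equal to a point where $F_\alpha\neq0$, we see that $F_\alpha$ is a multiple of $E_\alpha$.
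\hfill\qed

\begin{rem}
The argument applies more generally to $\skp{p}{q}_j=\ell_j(pq)$, where the $\ell_j$ are linear forms on $\R[x]$ that take the place of the integrals. It suffices that $\ip_{(1)}$ is definite on $H$ and that the matrix $M(p,p)$ of \eqref{equ:M} is invertible for every non-zero $p$ of degree less than $n$. The only change is in Lemma \ref{lem:degree}, which then holds for all $\lambda\neq0$: as in \cite{FW}, if $p\in U_\lambda$ has degree less than $n$, then $M(p,p)$ annihilates $((-1)^{j-1}\lambda_j)_j$, so $p=0$. Section 5 of \cite{FW} also considers an abstract setting in which definiteness is assumed on rank one tensors only. We do not treat that variant, which is not needed for Theorem \ref{thm:main}.
\end{rem}

\section{Orthogonal symmetric polynomials, and the proof of Proposition \ref{prop:gs}}\label{sec:symmetric}

Let $\{E_\alpha\}_\alpha$ be the system constructed above, let $\lambda_\alpha$ be the joint eigenvalue of $E_\alpha^{(k-1)}$, and put $v_\alpha=((-1)^{j-1}\lambda_{\alpha,j})_j\in\R^k$. The $v_\alpha$ are distinct and have first entry $1$, so any two of them are linearly independent. By the Vandermonde formula,
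\[
 \skp{p^{(k)}}{q^{(k)}}=\det M(p,q).
\]
We use this identity in the manner of \cite{Volkmer} and \cite[Section 3]{FW}.

If $q$ has degree less than $n$, then $M(E_\alpha,q)v_\alpha=0$ by \eqref{equ:eig}, so $\skp{E_\alpha^{(k)}}{q^{(k)}}=0$. By polarization the $q^{(k)}$ span $V_{n-1}^k$, so $E_\alpha^{(k)}\in(V_{n-1}^k)^\perp$. If $\alpha\neq\beta$, then by \eqref{equ:eig} the first $k-1$ rows of $M(E_\alpha,E_\beta)=M(E_\beta,E_\alpha)$ annihilate both $v_\alpha$ and $v_\beta$. These rows are therefore linearly dependent, and $\skp{E_\alpha^{(k)}}{E_\beta^{(k)}}=0$. Since
\[
 \dim(V_{n-1}^k)^\perp=\binom{n+k}{k}-\binom{n+k-1}{k}=N,
\]
the $E_\alpha^{(k)}$ form an orthogonal basis of $(V_{n-1}^k)^\perp$. By Theorem \ref{thm:main} the same is true for any jointly orthogonal system of degree $n$.

For the converse we shorten the argument of \cite[Section 6]{FW}. Suppose that $F\neq0$ and $F^{(k)}\in(V_{n-1}^k)^\perp$. Expand
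\[
 F^{(k)}=\sum_\alpha b_\alpha E_\alpha^{(k)},\qquad F^{(k-1)}=\sum_\alpha d_\alpha E_\alpha^{(k-1)}.
\]
Fix the last variable of $F^{(k)}$ at $t$ and compare coefficients of $E_\alpha^{(k-1)}$. This gives $d_\alpha F(t)=b_\alpha E_\alpha(t)$ for all $\alpha$ and $t$. Some $d_\alpha$ is non-zero, so $F$ is a multiple of some $E_\alpha$. Hence a family whose $k$-th tensor powers form a basis of $(V_{n-1}^k)^\perp$ contains exactly one non-zero multiple of each $E_\alpha$ and nothing else. It is therefore a jointly orthogonal system.
\hfill\qed

\end{document}
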